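\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\QED}{\mbox{}\hfill\rule{5.6pt}{6pt}\medskip\par}
\newenvironment{Proof}{\noindent{\bfseries Proof. }}{\QED}
\newenvironment{ProofOf}[1]{\noindent{\bfseries Proof of #1. }}{\QED}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\supp}{\mathrm{supp}\,}

\title{Particles interacting with a vibrating medium:\\
the uniqueness threshold and the optimal rate of convergence to the Vlasov--Poisson system}
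\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the two main results of De Bi\`evre, Goudon and Vavasseur on the Vlasov--wave system. First, we prove uniqueness as soon as a logarithmic integral of the tail of the initial distribution diverges. This condition is optimal: for a smooth confining potential, every tail bound with a convergent integral allows a datum with two solutions. Second, we determine the exact rate at which smooth solutions of the attractive Vlasov--Poisson system are approached in $L^1$, when the wave speed is $\eps^{-1/2}$ and the waves merely have bounded energy. The rate is $\eps^{1/4}$, $(\eps|\log\eps|)^{1/2}$ or $\eps^{1/2}$, according as the membranes have dimension $3$, $4$ or at least $5$.
\end{abstract}

{\small
\noindent{\bf Keywords.} Vlasov--wave system. Non-uniqueness. Large wave speed limit.

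\noindent{\bf Math.~Subject Classification.} 35Q83, 82C70, 35A02, 35B25.}

\section{Introduction}

L.~Bruneau and S.~De Bi\`evre proposed in \cite{BdB} a Hamiltonian model of friction. A particle moves in $\R^d$ and meets at each point $x$ a membrane, which vibrates in a transverse variable $y\in\R^n$ and carries energy away. Replacing the particle by a phase space density $f(t,x,v)\geq0$ leads to the system of De Bi\`evre, Goudon and Vavasseur \cite{DGV}:
\begin{equation}\label{VW}
\left\{\begin{array}{l}
\partial_tf+v\cdot\nabla_xf-\nabla_x(V+\Phi)\cdot\nabla_vf=0,\\[.15cm]
\displaystyle\Phi=\sigma_1*\int_{\R^n}\sigma_2(y)\Psi(t,\cdot,y)\ud y,\qquad \rho=\int_{\R^d}f\ud v,\\[.35cm]
(\partial_t^2-c^2\Delta_y)\Psi=-\sigma_2(y)\,(\sigma_1*\rho)(t,x).
\end{array}\right.
\end{equation}
Here $V$ is an external potential, $\sigma_1$ and $\sigma_2$ are form factors, and $*$ is the convolution in $x$. The initial values of $(f,\Psi,\partial_t\Psi)$ are $(f_0,\Psi_0,\Psi_1)$. Later works treat the mean--field derivation of \eqref{VW} \cite{GV}, its relaxation under a Fokker--Planck operator \cite{AGV}, Landau damping \cite{GVi}, and the large time behavior \cite{Vav}.

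We return to the two main theorems of \cite{DGV}, which we number as in its arXiv version. Theorem~3.3 there provides a solution for every integrable $f_0\geq0$. It gives uniqueness when $f_0$ integrates the exponential of the Hessian of $V$ over the region that a particle can visit. The Cauchy theory is improved and extended to measures in \cite{Vav}, where uniqueness is still conditional. Theorem~4.2 of \cite{DGV} concerns wave speeds $\eps^{-1/2}\to\infty$, with a suitably scaled $\sigma_1$. It shows that a subsequence of solutions converges weakly to a solution of the attractive Vlasov--Poisson system. To our knowledge, it was not known whether any condition is needed for uniqueness, and no rate of convergence was available.

We answer both questions. Let $\Lambda(x,v)^2$ be a Lipschitz constant of $\nabla V$ on the region accessible from $(x,v)$. We prove uniqueness under the condition
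\begin{equation}\label{crit}
\int_1^\infty\log\Big(\int_{\{\Lambda>L\}}f_0\ud x\ud v\Big)\frac{\ud L}{L^2}=-\infty ,
\end{equation}
which has the form of the classical quasi-analyticity conditions \cite{Koo}. It allows tails such as $e^{-L/\log L}$, whereas the hypothesis of \cite{DGV} forces a tail $e^{-aL^2}$. We then show that no weaker bound on the tail is sufficient. In particular, uniqueness can fail for smooth data whose moments are all finite. For the Vlasov--Poisson limit, we prove that the whole family converges in $L^1$ when the limit is smooth, and we obtain matching upper and lower bounds on the error for every $n\geq3$.

Several ideas come from earlier work. We compare characteristics as Dobrushin did \cite{Dob}, and exploit the second order form of their equation as in \cite{Miot}. For McKean--Vlasov equations with locally Lipschitz coefficients, non-uniqueness goes back to Scheutzow \cite{Sch}, and Erny \cite{Erny} proves uniqueness under exponential moments. Huang, Wu and Xiong \cite{HWX} recently obtained non-uniqueness for the Vlasov--Poisson system from longer and longer chains of packets, each acting on the next. Our counterexample has the same general architecture, but the interaction is smooth and the amplification is due to $V$. The $L^1$ stability of a regular Vlasov--Poisson solution is due to Lafleche and Saffirio \cite{LS}. An argument of that type gives the rate $\eps^{1/4}$. To go further when $n\geq4$, we use the smoothing produced by integration along trajectories \cite{GLPS,CJ}, maximal function estimates as in \cite{CDL}, and the dyadic summation behind the sewing lemma \cite{Gub}.

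Section~\ref{s:prelim} fixes the framework and recalls what we need from \cite{DGV}. The uniqueness criterion and the counterexample are in Section~\ref{s:uniq}. The large wave speed limit is the subject of Section~\ref{s:as}.

\section{Preliminary discussion}\label{s:prelim}

Our standing assumptions are those of \cite{DGV}:
\begin{gather}
\sigma_1\in C_c^\infty(\R^d),\ \sigma_2\in C_c^\infty(\R^n)\ \text{are radial, non negative and not zero},\tag{\bf H1}\label{H1}\\
V\in W^{2,\infty}_{\rm loc}(\R^d),\qquad V(x)\geq-C(1+|x|^2),\tag{\bf H2}\label{H2}\\
\Psi_0,\Psi_1\in L^2(\R^d\times\R^n),\qquad 0\leq f_0\in L^1(\R^{2d}).\tag{\bf H3}\label{H3}
\end{gather}
We write $z=(x,v)$ and $H(z)=|v|^2/2+V(x)$. Solving the wave equation gives $\Phi=\Phi_0-\cL(f)$. Here $\Phi_0$ is the potential produced by the free wave with data $(\Psi_0,\Psi_1)$, and, with $\Sigma=\sigma_1*\sigma_1$,
\[
\cL(f)(t)=\int_0^tp(t-s)\,\Sigma*\rho(s)\ud s,\qquad
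p(t)=\frac1{(2\pi)^n}\int_{\R^n}\frac{\sin(c|\xi|t)}{c|\xi|}|\widehat{\sigma_2}(\xi)|^2\ud\xi .
\]
Note that $p(0)=0$ and $p'(0)>0$. A \emph{solution} on $[0,T]$ is a function $f\in C([0,T];L^1(\R^{2d}))$, with $f(0)=f_0$, that satisfies the Vlasov equation with this potential in the sense of distributions. We use the following facts \cite[Lemmas 2.1 and 3.1, Theorem 3.3]{DGV}.
\begin{itemize}
\item[a)] Given $M$ and $T$, there is $\mathcal N$ such that $\Phi=\Phi_0-\cL(g)$ satisfies $\|\Phi(t)\|_{W^{2,\infty}}+\|\partial_t\Phi(t)\|_{L^\infty}\leq\mathcal N$ on $[0,T]$, whenever $\|g\|_{C([0,T];L^1)}\leq M$.
\item[b)] For such a potential, the equation $\ddot X=-\nabla(V+\Phi)(t,X)$ defines a volume preserving flow $Z(t,z)=(X,\dot X)(t,z)$ on $[0,T]$. The flow and its inverse are bounded on bounded sets, uniformly in $g$. Since $\frac{\ud}{\ud t}(H+\Phi)=\partial_t\Phi$ along the flow,
\begin{equation}\label{energy}
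H(Z(t,z))\leq H(z)+(2+T)\mathcal N .
\end{equation}
\item[c)] At least one solution exists on $[0,T]$.
\end{itemize}
The vector field is locally Lipschitz and its flow is complete. Hence every solution satisfies $f(t,Z(t,z))=f_0(z)$.

\begin{lemma}[Compactness]\label{l:comp}
Let $f^j$ be solutions whose data converge to $f_0$ in $L^1$. A subsequence converges in $C([0,T];L^1)$ to a solution with datum $f_0$, and the corresponding flows converge locally uniformly.
\end{lemma}

\begin{Proof}
By a), the Arzel\`a--Ascoli theorem and interpolation, we may assume that $\Phi^j$ and $\nabla\Phi^j$ converge locally uniformly to some $\Phi$ and $\nabla\Phi$. By b) and Gr\"onwall's lemma, the flows and their inverses converge locally uniformly to the flow $Z$ of $\Phi$ and its inverse. All these maps preserve volume. Approximating $f_0$ by compactly supported continuous functions, we get $f^j\to f:=f_0\circ Z^{-1}$ in $C([0,T];L^1)$. Hence $\Phi=\Phi_0-\cL(f)$.
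\end{Proof}

\section{Uniqueness of solutions}\label{s:uniq}

\begin{defin}
Let $M=\|f_0\|_{L^1}$. Denote by $\mathcal X_T(z)$ the set of positions reached during $[0,T]$ by the characteristics issued from $z$, for all the potentials in a). A Borel function $\Lambda:\R^{2d}\to[0,\infty)$ is \emph{admissible} on $[0,T]$ if, for every $z$, the restriction of $\nabla V$ to $\mathcal X_T(z)$ is $\Lambda(z)^2$--Lipschitz.
\end{defin}

Admissible functions exist, by \eqref{H2} and b).

\begin{theo}\label{t:uniq}
Assume \eqref{H1}--\eqref{H3}, and that \eqref{crit} holds for some $\Lambda$ admissible on $[0,T]$. Then the solution $f$ on $[0,T]$ is unique. Moreover, any sequence of solutions whose data tend to $f_0$ in $L^1$ converges to $f$ in $C([0,T];L^1)$.
\end{theo}

The criterion becomes a condition on the energy alone when
\begin{equation}\tag{\bf H4}\label{H4}
V\geq0,\qquad |\nabla V|+|\nabla^2V|\leq C(1+V).
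\end{equation}

\begin{coro}\label{c:uniq}
Assume \eqref{H1}--\eqref{H4}. Let $N:[1,\infty)\to[0,\infty)$ be non decreasing, and suppose that
\begin{equation}\label{tail}
\int_{\{H>L^2\}}f_0\ud z\leq e^{-N(L)}\qquad\text{for all }L\geq1 .
\end{equation}
If $\int_1^\infty N(L)L^{-2}\ud L=\infty$, the solution is unique for all times.
\end{coro}

The next result shows that the divergence of the integral is exactly what is needed.

\begin{theo}\label{t:non}
Let $d,n\geq1$. Assume \eqref{H1}, with $\sigma_1$ radially non increasing, and let $\Psi_0=\Psi_1=0$. There exist $T>0$ and $V\in C^\infty(\R^d)$, satisfying \eqref{H4} and tending to $+\infty$ at infinity, with the following property.

For every non decreasing $N\geq0$ with $\int_1^\infty N(L)L^{-2}\ud L<\infty$, there is a non negative $f_0\in C^\infty\cap L^1$ which satisfies \eqref{tail} and $\int H^jf_0\ud z<\infty$ for all $j$, and which has two solutions on $[0,T]$. These solutions differ at arbitrarily small times.
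\end{theo}

\begin{rmk}
The uniqueness hypothesis of \cite{DGV} is
\[
\int f_0(z)\exp\Big(\int_0^T\|\nabla^2V\|_{L^\infty(B(0,r(t,z)))}\ud t\Big)\ud z<\infty,
\]
where $r(t,z)$ is non decreasing in $t$ and bounds $|Z(t,z)|$. For each $T'<T$, it implies $\int f_0\,e^{(T-T')\Lambda^2}\ud z<\infty$ for some $\Lambda$ admissible on $[0,T']$. It is therefore covered by Theorem~\ref{t:uniq} and continuity in time. For $V=|x|^\alpha$ with $\alpha>2$, \eqref{energy} allows $\Lambda=C(1+H)^{1/2-1/\alpha}$. The Maxwellian $e^{-H}$ then satisfies \eqref{crit} for every $\alpha$, while the condition above fails for $\alpha>4$, since $r\geq|v|$. The proof of uniqueness below applies equally to finite non negative measures.
\end{rmk}

\begin{ProofOf}{Theorem \ref{t:uniq}}
Put $\mathfrak m(L)=\int_{\{\Lambda>L\}}f_0\ud z$. Since $\mathfrak m$ is monotone, \eqref{crit} means that $\sum_k2^{-k}\log\mathfrak m(2^k)=-\infty$. Consider two solutions, with potentials $\Phi_i$ and characteristics $X_i$, and set
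\[
D(t)=\int\min\big(1,|X_1-X_2|(t,z)\big)f_0(z)\ud z,\qquad S(\lambda)=\max_{0\leq t\leq T}e^{-\lambda t}D(t).
\]
The function $D$ is continuous and bounded by $M$. As $\nabla\Sigma$ is bounded and Lipschitz, we have $\|\nabla\Sigma*(\rho_1-\rho_2)(t)\|_{L^\infty}\leq CD(t)$. Hence
\[
\|\nabla(\Phi_1-\Phi_2)(t)\|_{L^\infty}\leq C_0S(\lambda)e^{\lambda t},
\]
with $C_0$ independent of $\lambda>0$.

Take $\lambda^2\geq4\max(\mathcal N,C_0M)$, and $z$ such that $\Lambda(z)\leq\lambda/2$. Then $w=X_1-X_2$ satisfies
\[
w(0)=\dot w(0)=0,\qquad|\ddot w|\leq\tfrac12\lambda^2|w|+C_0S(\lambda)e^{\lambda t}.
\]
Two integrations give $\max e^{-\lambda t}|w|\leq\frac12\max e^{-\lambda t}|w|+C_0S(\lambda)\lambda^{-2}$, so that $|w|\leq S(\lambda)e^{\lambda t}/(2M)$. The other values of $z$ carry the mass $\mathfrak m(\lambda/2)$. Therefore
\[
D(t)\leq\tfrac12S(\lambda)e^{\lambda t}+\mathfrak m(\lambda/2).
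\]

Suppose that $D\not\equiv0$, and let $t_\lambda$ realize the maximum $S(\lambda)$. The last inequality gives $0<D(t_\lambda)\leq2\mathfrak m(\lambda/2)$. Consequently
\[
S(2\lambda)\geq e^{-2\lambda t_\lambda}D(t_\lambda)=\frac{S(\lambda)^2}{D(t_\lambda)}\geq\frac{S(\lambda)^2}{2\mathfrak m(\lambda/2)} .
\]
For large $k$, the numbers $s_k=2^{-k}\log S(2^k)$ thus satisfy
\[
s_{k+1}\geq s_k-2^{-k-1}\log\big(2\mathfrak m(2^{k-1})\big).
\]
It follows that $s_k\to+\infty$, which contradicts $S\leq M$. So $D\equiv0$ and the two solutions coincide. The last assertion follows from Lemma~\ref{l:comp}.
\end{ProofOf}

\begin{ProofOf}{Corollary \ref{c:uniq}}
By \eqref{energy}, $V\leq H(z)+C$ on $\mathcal X_T(z)$. By \eqref{H4}, $\log(1+V)$ is Lipschitz, so $|\nabla V|+|\nabla^2V|\leq C(1+H(z))$ within distance $1$ of this set. For two points of $\mathcal X_T(z)$, we use the bound on $\nabla^2V$ if their distance is at most $1$, and the bound on $\nabla V$ otherwise. This shows that $\Lambda=C_T(1+H)^{1/2}$ is admissible, and \eqref{crit} follows from \eqref{tail}.
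\end{ProofOf}

For the counterexample, we place small groups of particles near the tops of a sequence of sharper and sharper hills. Left alone, a group falls to the left. It then attracts its left neighbor, and prevents that neighbor from falling. An infinite chain admits two alternating patterns.

\medskip
\begin{ProofOf}{Theorem \ref{t:non}}

\noindent{\it Step 1. The potential.}
The function $\Sigma$ is radially non increasing. Thus $\{\Sigma>0\}$ is a ball of some radius $R$, and
\begin{equation}\label{attr}
\partial_1\Sigma(x)=-x_1w(x),\qquad0\leq w\leq\|\nabla^2\Sigma\|_{L^\infty}.
\end{equation}
Pick $r_*\in(3R/4,R)$ at which the radial derivative of $\Sigma$ is negative. Then pick $c_0>0$ and $0<\delta\leq\min(1/2,R/10)$ such that
\begin{equation}\label{pull}
\partial_1\Sigma(x)\geq c_0\qquad\text{if }|x+r_*e_1|\leq4\delta .
\end{equation}
Set $\ell=3R-r_*\in(2R,9R/4)$ and $\theta=\delta/(2\ell)$. Fix $T$ and $c_1>0$ such that $T^2\leq\delta/2$ and $p(t)\geq c_1t$ on $[0,T]$.

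Let $\chi$ be smooth and non decreasing, with $\chi(u)=u$ for $u\leq1/2$ and $\chi(u)=1$ for $u\geq2$. For $k\geq1$, let
\[
a_k=3kR,\qquad\lambda_k=2^k,\qquad h_k=K4^k,\qquad I_k=(a_k-5R/2,\ a_k+R/2),
\]
where $K=7(1+R)^2$. We choose a smooth $U>0$ on $\R$ such that
\begin{gather*}
U(a_k)=h_k,\qquad U(a_k+R/2)=2h_{k+1},\\
-U'(a_k+y)=\chi(\lambda_k^2y)\quad\text{for }-12R/5\leq y\leq R/4 .
\end{gather*}
Gluing with translates of fixed cut-off functions, we can ensure that $U\geq h_k/2$ and $|U'|+|U''|\leq Ch_k$ on $I_k$ for $k\geq2$, and that $U(s)=s^2$ for $s\leq-1$. Write $x=(x_1,x')$, with $x'$ absent if $d=1$. The potential $V(x)=U(x_1)+|x'|^2/2$ is confining and satisfies \eqref{H4}.

\smallskip\noindent{\it Step 2. The datum.}
Define
\[
m_k=\exp\big(-N(\sqrt{2K}\,2^k)-k^2\big),\qquad
t_k=\sum_{j\geq k}\frac{\log(1/m_{j+1})+5j}{2^j},\qquad b_k=\ell e^{-\lambda_kt_k}.
\]
The series converges because $N$ is monotone and $\int_1^\infty N L^{-2}\ud L<\infty$. Thus $t_k$ decreases to $0$, and
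\begin{equation}\label{gap}
b_ke^{\lambda_kt_{k+1}}\leq\ell\,m_{k+1}\lambda_k^{-5}.
\end{equation}
Let $f_0^k\geq0$ be smooth, of mass $m_k$, and supported in
\[
B_k=\big\{|x_1-a_k+b_k|\leq b_k/\lambda_k,\quad|v_1+\lambda_kb_k|\leq b_k,\quad|x'|+|v'|\leq\delta/4\big\}.
\]
We take $f_0=\sum_{k\geq k_0}f_0^k$. The integer $k_0\geq2$ is so large that $t_{k_0}\leq T$, that
\begin{equation}\label{small}
\|f_0\|_{L^1}\|p\|_{L^1(0,T)}\big(\|\nabla\Sigma\|_{L^\infty}+\|\nabla^2\Sigma\|_{L^\infty}\big)\leq1,
\end{equation}
and that the inequalities stated below for large $k$ hold for $k\geq k_0$. On $B_k$ we have $H\leq2K4^k$. This gives \eqref{tail} and the finiteness of the moments.

\smallskip\noindent{\it Step 3. Truncated chains.}
Consider a solution with datum $\sum_{k_0\leq k\leq J}f_0^k$. We call \emph{group $k$} the set of characteristics issued from $B_k$. By \eqref{small}, $|\nabla\Phi|\leq1$, and so $|X'|\leq\delta$ on $[0,T]$ for all groups.

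Let $X_1$ denote the first component of $X$. The quantity $(\dot X_1^2/2+U(X_1))^{1/2}$ is $1$--Lipschitz in time. In group $k$, it stays below $\sqrt{h_k+1}+1<\sqrt{2h_k}$ for large $k$. As $U\geq2h_k$ at both ends of $I_k$, group $k$ satisfies $X_1\in I_k$ on $[0,T]$.

Fix $k$, and write $\lambda=\lambda_k$, $b=b_k$ and $y=X_1-a_k$ for the characteristics of group $k$. Let $Y(t)$ and $Y^-(t)$ be the maxima of $|y|$ and of $y_-=\max(-y,0)$, over the group and over the time interval $[0,t]$. As long as $-12R/5\leq y\leq R/4$,
\[
\ddot y=\chi(\lambda^2y)+F^<+F^=+F^>,
\]
where the last three terms are the forces due to the groups $j<k$, $j=k$ and $j>k$. The force due to group $j$ is
\[
\int_0^tp(t-s)\int\partial_1\Sigma\big(X(t)-X(s,\tilde z)\big)f_0^j(\tilde z)\ud\tilde z\ud s .
\]
From \eqref{attr}, \eqref{small} and the ordering of the intervals $I_j$, we obtain
\begin{equation}\label{forces}
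|F^<|\leq\mathbf 1_{\{y<-3R/2\}},\qquad F^>\geq0,\qquad|F^=|\leq2Y,\qquad F^=\geq-y_+-Y^- .
\end{equation}
We say that group $k$ \emph{falls} if all its characteristics satisfy $|y+\ell|\leq\delta$ on $[t_k-\theta/\lambda_k,t_k]$. We say that it \emph{holds} if they all satisfy $|y|\leq\delta$ on $[0,T]$.

\smallskip\noindent{\it Step 4. If $k=J$, or if group $k+1$ holds, then group $k$ falls.}
In this case the groups $j>k$ stay at distance more than $R$ from group $k$, so $F^>=0$. Consider the largest subinterval $[0,t^*]$ of $[0,t_k]$ on which $-12R/5\leq y\leq0$ for the whole group. There, \eqref{forces} gives $|\ddot y-\lambda^2y|\leq C_1Y$, with $C_1=2+1/R$. By Duhamel's formula,
\[
|y(t)+be^{\lambda t}|\leq\frac b\lambda e^{\lambda t}+\frac{C_1}\lambda\int_0^te^{\lambda(t-s)}Y(s)\ud s .
\]
Gr\"onwall's lemma yields $Y(t)\leq3be^{\lambda t}$ for large $k$, and then
\[
|y(t)+be^{\lambda t}|\leq\frac{1+3C_1}{\lambda}\,be^{\lambda t}\leq\theta\,be^{\lambda t}.
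\]
Since $be^{\lambda t}\leq\ell$ for $t\leq t_k$, we get $-12R/5<-\ell-\delta/2\leq y<0$. Thus $t^*=t_k$. On $[t_k-\theta/\lambda,t_k]$ we find $|y+\ell|\leq\theta\ell+\ell(1-e^{-\theta})\leq\delta$.

\smallskip\noindent{\it Step 5. If group $k+1$ falls, then group $k$ holds.}
We work on the largest subinterval of $[0,T]$, starting at $0$, on which $Y\leq\delta$. There $F^<=0$. Since $y(0)<0$, $\dot y(0)<0$ and $\ddot y\leq2$, we have $y\leq T^2<\delta$. It remains to bound $Y^-$.

Let $t\geq t_{k+1}$, $s\in[t_{k+1}-\theta/\lambda_{k+1},t_{k+1}]$ and $\tilde z\in B_{k+1}$. Then $X(t)-X(s,\tilde z)$ is within $4\delta$ of $-r_*e_1$, so \eqref{pull} applies. All the other contributions to $F^>$ are non negative. Hence
\[
F^>(t)\geq g:=\frac{c_0c_1\theta^2}{8}\,\frac{m_{k+1}}{\lambda^2}\qquad\text{for }t\geq t_{k+1}.
\]
For $|y|\leq\delta$ we have $\chi(\lambda^2y)\geq y_+-\lambda^2y_-$. With $\mu^2=\lambda^2+1$, \eqref{forces} therefore gives
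\begin{equation}\label{barrier}
\ddot y\geq-\mu^2Y^-+g\,\mathbf 1_{\{t\geq t_{k+1}\}} .
\end{equation}
In particular,
\[
Y^-(t)\leq2b+2\mu bt+\mu^2\int_0^t(t-s)Y^-(s)\ud s .
\]
This implies $Y^-(t)\leq2be^{\mu t}$, and then $\dot y(t)\geq-2\mu be^{\mu t}$.

Put $\beta=2be^{\mu t_{k+1}}$. As $\mu-\lambda\leq1$, \eqref{gap} gives $\beta\leq6\ell m_{k+1}\lambda^{-5}$. Thus $2\beta<\delta$ and $4\mu^2\beta\leq g$ for large $k$. Up to time $t_{k+1}$ we have $Y^-\leq\beta$. Afterwards, as long as $Y^-\leq2\beta$, \eqref{barrier} gives $\ddot y\geq2\mu^2\beta$, whence
\[
y(t_{k+1}+s)\geq-\beta-\mu\beta s+\mu^2\beta s^2\geq-5\beta/4 .
\]
So $Y^-$ never reaches $2\beta$, and the interval under consideration is $[0,T]$.

\smallskip\noindent{\it Step 6. Conclusion.}
By downward induction, group $k$ falls if $J-k$ is even and holds if $J-k$ is odd. Apply Lemma~\ref{l:comp} along even $J$, and then along odd $J$. We obtain two solutions with datum $f_0$. Falling and holding are closed conditions, so each group falls for one solution and holds for the other. At time $t_k$, the slab $\{|x_1-a_k|\leq\delta\}$ therefore has mass $0$ for one solution and $m_k$ for the other.
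\end{ProofOf}

\section{Large wave speed asymptotics}\label{s:as}

\subsection{Statements of the results}

Let $d,n\geq3$, $0<\eps\leq1/4$ and $\eta=\sqrt\eps$. Let $G$ be the fundamental solution of $-\Delta$ in $\R^d$. Let $\sigma=c_d|x|^{1-d}$ be the function with Fourier transform $1/|k|$, so that $\sigma*\sigma=G$. Fix radial non negative functions $\phi,\vartheta\in C_c^\infty(\R^d)$, with $\int\phi=1$ and $\vartheta=1$ on the unit ball, and set
\[
\phi_\eps=\eta^{-d}\phi(\cdot/\eta),\qquad\sigma_{1,\eps}=\phi_\eps*\big(\vartheta(\eta\,\cdot)\,\sigma\big),\qquad\Sigma_\eps=\sigma_{1,\eps}*\sigma_{1,\eps}.
\]
For $d=3$ this is the form factor of \cite[Theorem 4.2]{DGV}. As in that theorem, we consider
\begin{equation}\label{VWe}
\left\{\begin{array}{l}
\partial_tf_\eps+v\cdot\nabla_xf_\eps-\nabla_x(V+\Phi_\eps)\cdot\nabla_vf_\eps=0,\qquad\displaystyle\Phi_\eps=\sigma_{1,\eps}*\int_{\R^n}\sigma_2\Psi_\eps\ud y,\\[.3cm]
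(\eps\partial_t^2-\Delta_y)\Psi_\eps=-\sigma_2\,\sigma_{1,\eps}*\rho_\eps ,
\end{array}\right.
\end{equation}
with $\sigma_2$ as in \eqref{H1}. For fixed $\eps$, this is \eqref{VW} up to constant factors. The limit system is
\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf+F\cdot\nabla_vf=0,\qquad F=-\nabla V+\kappa\nabla G*\rho,\qquad\kappa=\int_{\R^n}\frac{|\widehat{\sigma_2}(\xi)|^2}{(2\pi)^n|\xi|^2}\ud\xi .
\end{equation}
We assume that
\begin{gather}
\begin{array}{c}V\in C^\infty\text{ satisfies \eqref{H2}, and $f\geq0$ is a $C^\infty$ solution of \eqref{VP}}\\
\text{with compact support in $[0,T]\times\R^{2d}$ and datum $f_0\not\equiv0$,}\end{array}\tag{\bf H5}\label{H5}\\
(f_{0,\eps},\Psi_{0,\eps},\Psi_{1,\eps})\text{ satisfies \eqref{H3}},\qquad\eps\|\Psi_{1,\eps}\|_{L^2}^2+\|\nabla_y\Psi_{0,\eps}\|_{L^2}^2\leq\mathcal E ,\tag{\bf H6}\label{H6}
\end{gather}
where $\mathcal E>0$ is fixed. For $d=3$ and $V=0$, \eqref{H5} holds for every $T$ and every non zero $0\leq f_0\in C_c^\infty$; see \cite{Pfa,Rein}. Let
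\[
r_n(\eps)=\begin{cases}\eps^{1/4}&\text{if }n=3,\\ (\eps|\log\eps|)^{1/2}&\text{if }n=4,\\ \eps^{1/2}&\text{if }n\geq5.\end{cases}
\]

\begin{theo}\label{t:rate}
Assume \eqref{H5} and \eqref{H6}. Every solution of \eqref{VWe} satisfies
\[
\sup_{0\leq t\leq T}\|f_\eps(t)-f(t)\|_{L^1}\leq C\big(\|f_{0,\eps}-f_0\|_{L^1}+r_n(\eps)\big),
\]
where $C$ depends only on $f,V,T,\mathcal E,\sigma_2,\phi,\vartheta$ and the dimensions. If $\Psi_{0,\eps}=\Psi_{1,\eps}=0$, then $r_n(\eps)$ can be replaced by $\eps^{1/2}$ for every $n\geq3$.
\end{theo}

\begin{theo}\label{t:opt}
Assume \eqref{H5}, and take $f_{0,\eps}=f_0$. There are $c>0$ and wave data satisfying \eqref{H6} such that, for all small $\eps$,
\[
\sup_{0\leq t\leq T}\|f_\eps(t)-f(t)\|_{L^1}\geq c\,r_n(\eps).
\]
If $\Psi_{0,\eps}=\Psi_{1,\eps}=0$, the left hand side is at least $c\,\eps^{1/2}$ for small $\eps$.
\end{theo}

\begin{rmk}
The bound on the wave energy in \eqref{H6} is the one assumed in \cite{DGV}. We do not need the other hypotheses made there: $d=3$, $V\geq0$, and uniform bounds on $\|f_{0,\eps}\|_{L^\infty}$ and on the energy of the particles. On the other hand, we assume that the limit is regular, so Theorem~\ref{t:rate} does not replace the compactness result of \cite{DGV} for rough limits. For general bounded data of finite energy, the limit problem can have several solutions \cite{HWX}.
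\end{rmk}

Below, $C$ and $c$ are independent of $\eps$, and $r=r_n(\eps)$. Note that $\eta\leq Cr$. We set
\[
\Delta(t)=\sup_{s\leq t}\|f_\eps(s)-f(s)\|_{L^1}.
\]

\subsection{Estimates on the force field}

Let $q$ be the function $p$ of Section~\ref{s:prelim} with $c=1$, and let $q_\eps(t)=\eta^{-1}q(t/\eta)$. The force in \eqref{VWe} is $F+E+P$, where
\[
E=-\nabla\Phi_{0,\eps},\qquad P(t)=\int_0^tq_\eps(s)\,\nabla\Sigma_\eps*\rho_\eps(t-s)\ud s-\kappa\nabla G*\rho(t),
\]
and $\Phi_{0,\eps}$ is the potential of the free wave, defined for all $t\in\R$.

We have $\int_0^\infty q=\kappa$ by \cite[Lemma 4.4]{DGV}. Moreover, $q(s)$ is the integral of $\sigma_2$ against the free wave with data $(0,\sigma_2)$. Inside the light cone, the fundamental solution of the wave equation vanishes for odd $n$, and is a multiple of $(s^2-|y|^2)^{(1-n)/2}$ for even $n$. Hence $\int_0^\infty(1+s)|q(s)|\ud s<\infty$. The function $\gamma_\eps(t)=\int_{t/\eta}^\infty q(s)\ud s$ is therefore uniformly bounded, and $\|\gamma_\eps\|_{L^1(0,\infty)}\leq C\eta$.

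\begin{lemma}[The self--consistent field]\label{l:P}
For every ball $B\subset\R^d$ and $0\leq t\leq T$,
\[
\|P(t)+\gamma_\eps(t)\nabla G*\rho(t)\|_{L^1(B)}\leq C_B\big(\Delta(t)+\eta\big).
\]
\end{lemma}

\begin{Proof}
We have $(\vartheta\sigma)*(\vartheta\sigma)-G=((\vartheta-1)\sigma)*((\vartheta+1)\sigma)$. The gradient of this function is bounded, because $\nabla((\vartheta-1)\sigma)\in L^2\cap L^\infty$ and $(\vartheta+1)\sigma\in L^1+L^2$. By scaling,
\[
\|\nabla\Sigma_\eps-\phi_\eps*\phi_\eps*\nabla G\|_{L^\infty}\leq C\eta^{d-1}.
\]
By Newton's theorem, $\phi_\eps*\phi_\eps*\nabla G$ is the product of $\nabla G$ and a function with values in $[0,1]$ which equals $1$ for $|x|\geq C\eta$. Thus $\|\phi_\eps*\phi_\eps*\nabla G-\nabla G\|_{L^1}\leq C\eta$. It follows that convolution by $\nabla G$, by $\nabla\Sigma_\eps$ and by $\eta^{-1}(\nabla\Sigma_\eps-\nabla G)$ is bounded from $L^1(\R^d)$ to $L^1(B)$, uniformly in $\eps$. The field to be estimated equals
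\[
\int_0^tq_\eps(s)\Big[\nabla\Sigma_\eps*(\rho_\eps-\rho)(t-s)+(\nabla\Sigma_\eps-\nabla G)*\rho(t-s)+\nabla G*\big(\rho(t-s)-\rho(t)\big)\Big]\ud s .
\]
The bracket has norm at most $C_B(\Delta(t)+\eta+s)$ in $L^1(B)$, and $\int_0^\infty s|q_\eps(s)|\ud s\leq C\eta$.
\end{Proof}

Let $J\geq1$ be the integer with $2^J\leq1/\eta<2^{J+1}$. We write $E=\sum_{j=0}^JE_j$ by sharp truncation in the time frequency. The modulus of this frequency lies in $[0,2)$ for $E_0$, in $[2^j,2^{j+1})$ for $E_j$ with $0<j<J$, and in $[2^J,\infty)$ for $E_J$.

\begin{lemma}[The free field]\label{l:E}
With norms taken in $L^2(\R\times\R^d)$,
\[
\|E\|^2+\eta^2\|\nabla_xE\|^2\leq C\eta,\qquad\sum_{j=0}^J2^{-j/2}\|E_j\|\leq Cr .
\]
\end{lemma}

\begin{Proof}
The Fourier transform of $\vartheta\sigma$ is a multiple of $\widehat\vartheta*|\cdot|^{-1}$, hence is bounded by $C/|k|$. By scaling, $|k|\,|\widehat{\sigma_{1,\eps}}(k)|\leq C|\widehat\phi(\eta k)|$. So convolution by $\nabla\sigma_{1,\eps}$ and by $\eta\nabla^2\sigma_{1,\eps}$ is bounded on $L^2(\R^d)$, uniformly in $\eps$.

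Next, $E(t)=-\nabla\sigma_{1,\eps}*u(t/\eta)$, where, with Fourier transforms taken in $y$,
\[
u(s,x)=\frac1{(2\pi)^n}\int_{\R^n}\Big(\widehat{\Psi_{0,\eps}}(x,\xi)\cos(s|\xi|)+\eta\,\widehat{\Psi_{1,\eps}}(x,\xi)\frac{\sin(s|\xi|)}{|\xi|}\Big)\widehat{\sigma_2}(\xi)\ud\xi .
\]
In polar coordinates this reads $u(s,x)=\int_\R e^{i\lambda s}\alpha(\lambda,x)\ud\lambda$, where, for $\lambda>0$,
\[
\alpha(\pm\lambda,x)=\frac{\lambda^{n-2}\widehat{\sigma_2}(\lambda e_1)}{2(2\pi)^n}\int_{\mathbb S^{n-1}}\big(\lambda\widehat{\Psi_{0,\eps}}\mp i\eta\widehat{\Psi_{1,\eps}}\big)(x,\lambda\omega)\ud\omega .
\]
By the Cauchy--Schwarz inequality and \eqref{H6}, $\|\alpha(\pm\lambda)\|^2_{L^2_x}\leq\min(1,\lambda)^{n-3}h(\lambda)$ for some $h$ with $\int_0^\infty h\leq C$. Plancherel's theorem in time gives the first estimate. It also gives
\[
\|E_j\|^2\leq C\eta\,(2^j\eta)^{n-3}d_j^2,\qquad\text{with }\sum_jd_j^2\leq C .
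\]
The sum in the statement is thus at most $C\eta\big(\sum_{j=0}^J(2^j\eta)^{n-4}\big)^{1/2}\leq Cr$.
\end{Proof}

\subsection{The impulse of the free waves}

The first estimate of Lemma~\ref{l:E} only bounds the effect of $E$ by $\eps^{1/4}$. To do better we must exploit its oscillations, first along the limit trajectories and then along the actual ones.

Let $\varphi_s^t$ be the flow of \eqref{VP} from time $s$ to time $t$, and let $\bar X_s^t$ be its position component. This flow is smooth and preserves volume. Hence, for every compact set $\cK'\subset\R^{2d}$,
\begin{equation}\label{triv}
\|g\circ\bar X_s^t\|_{L^2(\cK')}\leq C\|g\|_{L^2(\R^d)} .
\end{equation}

\begin{lemma}\label{l:ray}
Given a compact set $\cK'$, there are $\tau_0,C>0$ with the following property. Let $I=[s,u]\subset[0,T]$ have length at most $\tau_0$. Let $b(t,\cdot)$ be supported in $\cK'$, with $C^2$ norm at most $1$. Then, for all $\Omega>0$ and $g\in L^2(I;H^1(\R^d))$,
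\[
\Big\|\int_Ib(t,\cdot)\,(\partial_ig)(t,\bar X_s^t)\ud t\Big\|^2_{L^2(\R^{2d})}\leq C\int_I\big(\Omega\|g(t)\|_{L^2}^2+\Omega^{-1}\|\nabla g(t)\|^2_{L^2}\big)\ud t .
\]
\end{lemma}

\begin{Proof}
We may assume that $g$ is smooth. The left hand side equals $\iint_{I^2}\mathcal I(t,t')\ud t\ud t'$, with
\[
\mathcal I(t,t')=\int b(t,w)\,b(t',w)\,(\partial_ig)(t,\bar X_s^t(w))\,(\partial_ig)(t',\bar X_s^{t'}(w))\ud w .
\]
By \eqref{triv}, $|\mathcal I|\leq C\|\nabla g(t)\|_{L^2}\|\nabla g(t')\|_{L^2}$.

Now take $(x,v)=\varphi_s^{t'}(w)$ as the variable of integration. We have $\bar X_{t'}^t=x+(t-t')v+O(|t-t'|^2)$ in $C^3$ on compact sets. For small $\tau_0$, it follows that
\[
(\nabla g)(t,\bar X_{t'}^t)=(t-t')^{-1}\,\Pi\,\nabla_v\big[g(t,\bar X_{t'}^t)\big],
\]
with a matrix $\Pi$ bounded in $C^2$. The factor $\partial_ig(t',x)$ does not depend on $v$. An integration by parts in $v$ therefore removes the derivative from $g(t)$, at the cost of a factor $(t-t')^{-1}$, and leaves an amplitude bounded in $C^1$. Repeating this with $t$ and $t'$ exchanged, we obtain $|\mathcal I|\leq C|t-t'|^{-2}\|g(t)\|_{L^2}\|g(t')\|_{L^2}$.

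Put $n_g=\|g\|_{L^2}+\Omega^{-1}\|\nabla g\|_{L^2}$. The two bounds give
\[
|\mathcal I(t,t')|\leq C\min(\Omega^2,|t-t'|^{-2})\,n_g(t)\,n_g(t').
\]
Young's inequality concludes the proof, since $\int_\R\min(\Omega^2,t^{-2})\ud t=4\Omega$.
\end{Proof}

For $I=[s,u]$, define the impulse received along a limit trajectory:
\[
K_I(w)=\int_IE(t,\bar X_s^t(w))\ud t .
\]

\begin{lemma}\label{l:K}
Given a compact set $\cK'$, there are $\tau_0,C>0$ and, for each $\eps$, an absolutely continuous measure $\nu$ on $[0,T]$ with the following properties. We have $|I|\leq\nu(I)\leq C$ for every interval $I$. If $0<|I|\leq\tau_0$, then
\[
\|K_I\|_{L^2(\cK')}\leq Cr\,\nu(I)^{1/2},\qquad\|\nabla_xK_I\|_{L^2(\cK')}+|I|^{-1}\|\nabla_vK_I\|_{L^2(\cK')}\leq C\nu(I)^{1/2}.
\]
\end{lemma}

\begin{Proof}
We apply Lemma~\ref{l:ray} on a larger compact set, with amplitudes multiplied by a cut-off function equal to $1$ on $\cK'$. For $t\in I$, the matrices $\nabla_x\bar X_s^t$ and $|I|^{-1}\nabla_v\bar X_s^t$ are bounded in $C^2$ on compact sets. Taking $g=E$ and $\Omega=1/\eta$, we bound the two gradient terms by $C\mu(I)^{1/2}$, where
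\[
\mu(I)=\int_I\big(\eta^{-1}\|E(t)\|^2_{L^2}+\eta\|\nabla E(t)\|_{L^2}^2\big)\ud t .
\]
By Lemma~\ref{l:E}, $\mu(\R)\leq C$.

Let $K_I^j$ be defined as $K_I$, with $E_j$ in place of $E$, and put $\Omega=2^j$. We claim that
\begin{equation}\label{band}
\|K_I^j\|^2_{L^2(\cK')}\leq C\Omega^{-1}\mu_j(I),
\end{equation}
for an absolutely continuous measure $\mu_j$ with $\mu_j(\R)\leq C\|E_j\|^2$. For $j=0$, this follows from \eqref{triv}, with $\mu_0=\|E_0(t)\|_{L^2}^2\ud t$.

For $j\geq1$, we argue on each component of $E_j$. Put $A=(A_0,A')=\Omega\nabla_{t,x}\Delta_{t,x}^{-1}E_j$, so that $\Omega E_j=\partial_tA_0+\mathrm{div}_xA'$. Let
\[
\mu_j=\big(\|E_j(t)\|_{L^2}^2+\|A(t)\|_{L^2}^2+\Omega^{-2}\|\nabla_{t,x}A(t)\|_{L^2}^2\big)\ud t .
\]
The time frequencies of $E_j$ are at least $\Omega$, so $\mu_j(\R)\leq C\|E_j\|^2$. If $|I|\leq1/\Omega$, then \eqref{band} follows from \eqref{triv} and the Cauchy--Schwarz inequality. If $|I|>1/\Omega$, we write
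\[
\Omega K_I^j=\big[A_0(t,\bar X_s^t)\big]_{t=s}^{t=u}+\int_I\Big((\mathrm{div}_xA')(t,\bar X_s^t)-\partial_t\bar X_s^t\cdot(\nabla_xA_0)(t,\bar X_s^t)\Big)\ud t .
\]
The Sobolev inequality in time gives $\sup_I\|A_0(t)\|_{L^2}^2\leq C\Omega\mu_j(I)$. By Lemma~\ref{l:ray}, the squared norm of the integral is also at most $C\Omega\mu_j(I)$. This proves \eqref{band}.

Set $R_j=2^{-j/2}\|E_j\|$ and $\nu_j=\mu_j/\mu_j(\R)$, omitting the indices for which $E_j=0$. By \eqref{band} and Lemma~\ref{l:E},
\[
\|K_I\|_{L^2(\cK')}\leq C\sum_jR_j\nu_j(I)^{1/2}\leq Cr\Big(\frac1r\sum_jR_j\nu_j(I)\Big)^{1/2}.
\]
We take $\nu=\ud t+\mu+r^{-1}\sum_jR_j\nu_j$.
\end{Proof}

We now turn to the flow $Z=(X,\dot X)$ of \eqref{VWe}. Let $\cK\subset\R^{2d}$ be a closed ball containing the $1$--neighborhoods of the supports of $f(t)$, $0\leq t\leq T$. Let $B$ be its projection on the $x$ space. Fix $t^*\leq T$, and set
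\[
\cG=\{z\in\supp f_0:\ Z(t,z)\in\cK\text{ for all }t\leq t^*\}.
\]
For intervals $I\subset[0,t^*]$, define
\[
\mathcal J_I(z)=\int_IE(t,X(t,z))\ud t,\qquad e(I)=\int_I\|P(t)\|_{L^1(B)}\ud t .
\]
In the rest of this section, $\|\cdot\|_\cG$ is the norm of $L^1(\cG)$. Since $Z$ preserves volume,
\begin{equation}\label{Pint}
\Big\|\int_I|P(t,X(t,\cdot))|\ud t\Big\|_\cG\leq Ce(I).
\end{equation}

\begin{prop}\label{p:J}
For all $t\leq t^*$, we have $\|\mathcal J_{[0,t]}\|_\cG\leq C\big(r+e([0,t^*])\big)$.
\end{prop}

\begin{Proof}
We use Lemma~\ref{l:K} for a large compact set $\cK'\supset\cK$, specified in Step 1. Put
\[
\omega(I)=r\,\nu(I)^{1/2}+e(I),\qquad Q=1+\sup\big\{\|\mathcal J_I\|_\cG/\omega(I):\ I\subset[0,t^*],\ 0<|I|\leq\tau_0\big\}.
\]
For fixed $\eps$, $E$ is bounded on $[0,T]\times\R^d$, and $\nu(I)\geq|I|$. So $Q$ is finite. It suffices to prove that $Q\leq C$, since $[0,t]$ splits into a bounded number of intervals of length at most $\tau_0$.

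For $I=[s,u]$, let $D_I=\mathcal J_I-K_I\circ Z(s)$. Cut $I$ at its midpoint $m$ into $I'$ and $I''$, of length $\tau=|I|/2$. Then
\begin{equation}\label{split}
D_I=D_{I'}+D_{I''}+\Gamma_I,\qquad\Gamma_I=K_{I''}(w_1)-K_{I''}(w_2),
\end{equation}
where $w_1=Z(m,z)$ and $w_2=\varphi_s^m(Z(s,z))$. Both points depend on $z$ through volume preserving maps.

\smallskip\noindent{\it Step 1. Estimate of $\Gamma_I$.}
For $t\in I'$, let $(\delta x,\delta v)(t)=Z(t)-\varphi_s^t\circ Z(s)$. For $z\in\cG$, both trajectories stay in a fixed compact set, on which $F$ is Lipschitz. By \eqref{Pint} and the definition of $Q$,
\[
\|\delta x(t)\|_\cG\leq\int_s^t\|\delta v\|_\cG,\qquad\|\delta v(t)\|_\cG\leq C\int_s^t\|\delta x\|_\cG+CQ\,\omega(I).
\]
By Gr\"onwall's lemma, $\varrho=|\delta x(m)|+\tau|\delta v(m)|$ satisfies $\|\varrho\|_\cG\leq C\tau Q\,\omega(I)$. Pointwise on $\cG$, we also have $\varrho\leq C\tau$.

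Recall that a $C^1$ function $k$ on a Euclidean space satisfies
\[
|k(a)-k(a')|\leq C|a-a'|\big(M|\nabla k|(a)+M|\nabla k|(a')\big),
\]
where $M$ is the maximal function over balls of radius at most $2|a-a'|$; see \cite[Appendix A]{CDL}. We apply this to $K_{I''}$ in the coordinates $(x,\tau v)$. Since $\varrho\leq C\tau$, the balls involved lie in a fixed compact set of the original variables, which we take as $\cK'$. Hence
\[
|\Gamma_I|\leq C\varrho\,\big(W(w_1)+W(w_2)\big),
\]
where $W$ is the maximal function, in these coordinates, of $\mathbf 1_{\cK'}(|\nabla_xK_{I''}|+\tau^{-1}|\nabla_vK_{I''}|)$. The $L^2$ bound of the maximal operator is unchanged by a linear change of variables. So $\|W\|_{L^2}\leq C\nu(I)^{1/2}$, by Lemma~\ref{l:K}.

We take the geometric mean of this bound on $|\Gamma_I|$ and of the bound $|K_{I''}(w_1)|+|K_{I''}(w_2)|$. H\"older's inequality with exponents $2,4,4$ then gives
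\begin{equation}\label{Gamma}
\|\Gamma_I\|_\cG\leq C\|\varrho\|_\cG^{1/2}\|W\|_{L^2}^{1/2}\|K_{I''}\|_{L^2(\cK')}^{1/2}\leq C\big(Q\,|I|\,r\,\nu(I)\,\omega(I)\big)^{1/2}.
\end{equation}

\smallskip\noindent{\it Step 2. Summation.}
Divide $I$ into $2^l$ equal intervals $I_i$. Then $\sum_i\nu(I_i)=\nu(I)$ and $\sum_i\omega(I_i)\leq2^{l/2}\omega(I)$. Also, $r\nu(I)\leq C\omega(I)$. By \eqref{Gamma} and the Cauchy--Schwarz inequality,
\[
\sum_i\|\Gamma_{I_i}\|_\cG\leq C\,2^{-l/4}\,Q^{1/2}\,\omega(I).
\]
For fixed $\eps$, $E$ is Lipschitz in $x$, so $|D_{I_i}|\leq C_\eps|I_i|^2$ on $\cG$. Hence $\sum_i\|D_{I_i}\|_\cG\to0$ as $l\to\infty$. Iterating \eqref{split} and summing over $l$, we get $\|D_I\|_\cG\leq CQ^{1/2}\omega(I)$.

Finally, $\|K_I\circ Z(s)\|_\cG\leq C\omega(I)$ by Lemma~\ref{l:K}. Thus $Q\leq C+CQ^{1/2}$, and so $Q\leq C$.
\end{Proof}

\subsection{Convergence to the Vlasov--Poisson system}

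\begin{ProofOf}{Theorem \ref{t:rate}}
Fix $t^*\leq T$ and write $e^*=e([0,t^*])$. Lemma~\ref{l:P} and the bound on $\|\gamma_\eps\|_{L^1}$ give
\begin{equation}\label{estar}
e^*\leq C\eta+C\int_0^{t^*}\Delta(t)\ud t .
\end{equation}
For $t\leq t^*$, the integral form of the characteristic equations and \eqref{Pint} give
\[
\|Z(t)-\varphi_0^t\|_\cG\leq C\int_0^t\|Z(s)-\varphi_0^s\|_\cG\ud s+\|\mathcal J_{[0,t]}\|_\cG+Ce^* .
\]
By Proposition~\ref{p:J} and Gr\"onwall's lemma, $\|Z(t)-\varphi_0^t\|_\cG\leq C(r+e^*)$.

Now let $z\in\supp f_0\setminus\cG$. When its trajectory first leaves $\cK$, it is at distance at least $1$ from the limit trajectory. Gr\"onwall's lemma up to that time shows that
\[
\int_0^{t^*}\big(|E|+|P|\big)(t,X(t,z))\,\mathbf 1_\cK(Z(t,z))\ud t\geq c .
\]
We apply Chebyshev's inequality in $L^2$ to the term with $E$, and in $L^1$ to the term with $P$. With Lemma~\ref{l:E}, this yields
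\[
|\supp f_0\setminus\cG|\leq C\big(\|E\|^2_{L^2(\R\times\R^d)}+e^*\big)\leq C(\eta+e^*).
\]

Let $g(t)=f_0\circ Z(t)^{-1}$. Then $\|f_\eps(t)-g(t)\|_{L^1}=\Delta(0)$. The functions $g(t)$ and $f(t)$ are non negative and have the same mass. Therefore
\begin{align*}
\|g(t)-f(t)\|_{L^1}&=2\int_{\supp f_0}\big(f(t,\varphi_0^t(z))-f(t,Z(t,z))\big)_+\ud z\\
&\leq2\|\nabla f\|_{L^\infty}\|Z(t)-\varphi_0^t\|_\cG+2\|f_0\|_{L^\infty}|\supp f_0\setminus\cG|\leq C(r+e^*).
\end{align*}
With \eqref{estar}, we arrive at
\[
\Delta(t^*)\leq\Delta(0)+Cr+C\int_0^{t^*}\Delta(t)\ud t ,
\]
and Gr\"onwall's lemma gives the result. If the wave data vanish, then $E=0$ and $\mathcal J_I=0$, and the same argument applies with $\eta$ in place of $r$.
\end{ProofOf}

\begin{rmk}
Smoothness was used only through Proposition~\ref{p:J}. Lemma~\ref{l:E} directly gives $\|\mathcal J_{[0,t]}\|_\cG\leq C\eps^{1/4}$. Hence, for $n=3$, and for every $n\geq3$ when the wave data vanish, Theorem~\ref{t:rate} holds as soon as $V$ satisfies \eqref{H2} and $f$ is $C^1$ with compact support.
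\end{rmk}

\subsection{Optimality of the rates}

\begin{ProofOf}{Theorem \ref{t:opt}}
For $\zeta\in C_c^\infty(\R^{2d})$ and a continuous vector field $W(x)$, write
\[
\langle W\rangle_t=\int f(t,x,v)\,W(x)\cdot\nabla_v\zeta(x,v)\ud x\ud v .
\]
Let $\rho_0=\rho(0)$. If $\rho_0W\not\equiv0$, we can choose $\zeta$ such that $\langle W\rangle_0>0$: take $\zeta=v\cdot\widetilde W(x)$ near $\supp f_0$, with $\widetilde W$ smooth and close to $W$.

In all the examples below, $E$ is uniformly bounded. We subtract the weak formulations of \eqref{VWe} and \eqref{VP} on $[0,\tau]$, tested against $\zeta$. This gives
\[
\Big|\int_0^\tau\!\!\int f_\eps\,(E+P)\cdot\nabla_v\zeta\ud z\ud t\Big|\leq C\Delta(T).
\]
Since $\|f_\eps\|_{L^\infty}=\|f_0\|_{L^\infty}$, Lemma~\ref{l:P} allows us to replace $P$ by $-\gamma_\eps\nabla G*\rho$. We can then replace $f_\eps$ by $f$, and we obtain
\begin{equation}\label{test}
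\Big|\int_0^\tau\big\langle E(t)-\gamma_\eps(t)\nabla G*\rho(t)\big\rangle_t\ud t\Big|\leq C\big(\Delta(T)+\tau\eta\big).
\end{equation}

\smallskip\noindent{\it Step 1. Vanishing wave data.}
The field $\nabla G*\rho_0$ has divergence $-\rho_0$, so it does not vanish identically on $\{\rho_0>0\}$. Choose $\zeta$ with $\langle\nabla G*\rho_0\rangle_0>0$. Choose $s_0>0$ such that $\gamma_\eps(t)\geq\kappa/2$ for $t\leq s_0\eta$. With $E=0$ and $\tau=s_0\eta$, \eqref{test} gives $c\eta\leq C(\Delta(T)+\eta^2)$ for small $\eps$. This proves the last assertion, and also the first one for $n\geq5$.

\smallskip\noindent{\it Step 2. Incoming waves for $n=3$ and $n=4$.}
Choose $\psi\in C_c^\infty(\R^d)$ such that $\rho_0\,(\sigma*\nabla\psi)\not\equiv0$. An approximate Dirac mass will do, as $\nabla\sigma\neq0$ away from the origin. Then choose $\zeta$ with $\langle\sigma*\nabla\psi\rangle_0>0$. Let $L=\log(1/\eta)$, and take
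\[
\Psi_{0,\eps}=0,\qquad\widehat{\Psi_{1,\eps}}(x,\xi)=\eta^{-1}\psi(x)\,\beta(|\xi|)\,\widehat{\sigma_2}(\xi),\qquad
\beta(\lambda)=\begin{cases}\eta^{-3/2}\,\mathbf 1_{\{\lambda\leq\eta\}}&\text{if }n=3,\\ L^{-1/2}\lambda^{-2}\,\mathbf 1_{\{\lambda\geq\eta\}}&\text{if }n=4.\end{cases}
\]
Then $\eps\|\Psi_{1,\eps}\|_{L^2}^2\leq C\|\psi\|^2_{L^2}$, so \eqref{H6} holds after multiplying $\psi$ by a small constant.

By the formula for $u$ in the proof of Lemma~\ref{l:E}, $E=-A_\eps'(t)\,\sigma_{1,\eps}*\nabla\psi$, where
\[
A_\eps(t)=c_n\,\eta\int_0^\infty\big(1-\cos(t\lambda/\eta)\big)\,\beta(\lambda)\,|\widehat{\sigma_2}(\lambda e_1)|^2\lambda^{n-3}\ud\lambda,\qquad c_n>0 .
\]
The derivative $A_\eps'$ is uniformly bounded, and so is $E$. We claim that, for fixed $\tau\in(0,1]$ and small $\eps$,
\begin{equation}\label{A}
A_\eps(\tau)\geq c_\tau r,\qquad0\leq A_\eps(t)\leq3A_\eps(\tau)\quad\text{for }0\leq t\leq\tau .
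\end{equation}
For $n=3$, we have $A_\eps(t)=c_3\eta^{1/2}\int_0^1(1-\cos(ts))|\widehat{\sigma_2}(\eta se_1)|^2\ud s$. This increases on $[0,1]$, and $\widehat{\sigma_2}(0)>0$, so \eqref{A} holds. For $n=4$, we have
\[
\int_\eta^\infty|\widehat{\sigma_2}(\lambda e_1)|^2\frac{\ud\lambda}\lambda=\widehat{\sigma_2}(0)^2L+O(1),\qquad
\Big|\int_\eta^\infty\cos(\tau\lambda/\eta)|\widehat{\sigma_2}(\lambda e_1)|^2\frac{\ud\lambda}\lambda\Big|\leq\frac C\tau,
\]
the second bound by an integration by parts. So $A_\eps(\tau)\sim c_4\widehat{\sigma_2}(0)^2\eta L^{1/2}$, and $A_\eps(t)\leq(2+o(1))A_\eps(\tau)$ uniformly in $t$. This proves \eqref{A}.

The functions $m_\eps(t)=\langle\sigma_{1,\eps}*\nabla\psi\rangle_t$ are uniformly Lipschitz, and $m_\eps(0)\to\langle\sigma*\nabla\psi\rangle_0>0$. Hence, for a small fixed $\tau$ and all small $\eps$,
\[
\int_0^\tau A_\eps'm_\eps\ud t=A_\eps(\tau)m_\eps(\tau)-\int_0^\tau A_\eps m_\eps'\ud t\geq A_\eps(\tau)\big(m_\eps(0)-C\tau\big)\geq cr .
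\]
The term with $\gamma_\eps$ in \eqref{test} is $O(\eta)$. We conclude that $cr\leq C(\Delta(T)+\eta)$. Since $\eta=o(r)$ for $n=3$ and $n=4$, the proof is complete.
\end{ProofOf}

\end{document}
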